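\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
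\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A sharp threshold for point counts]{A sharp threshold for the number of point counts determining the zeta function of almost every abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the isogeny classes of $g$-dimensional abelian varieties $A$ over $\F_q$,
with $g$ large. We prove that, over every finite field, almost all of them are
determined by the first $O(\sqrt g)$ point counts $\#A(\F_{q^n})$, and that this
order is optimal. Once $q$ exceeds an absolute constant, the proportion of classes
determined by the first $N$ counts jumps from nearly $0$ to nearly $1$ at
$N\sim\pi\sqrt{g/6}$, where $\phi(1)+\dots+\phi(N)$ passes $g/2$. If $q$ is large
relative to $g$ and the extension degrees may be chosen, $O(\log g)$ counts suffice
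for almost all classes. We also show that for large $q$ four counts determine every
class of dimension $5$ or $6$, which answers a question of Chidambaram and Keller.
The main proof rests on a bound for the elements of norm one near $1$ in a
cyclotomic field, and on Blaschke products.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of a $g$-dimensional
abelian variety $A$ over $\F_q$. The $L$-polynomial and the point counts of $A$ are
\[
 f_A(T)=\prod_{i=1}^{2g}(1-\alpha_iT),\qquad
 c_n(A)=\#A(\F_{q^n})=\prod_{i=1}^{2g}(1-\alpha_i^n).
\]
By Tate's theorem, $f_A$, the zeta function of $A$ and the isogeny class of $A$ all
carry the same information. We study how many of the $c_n(A)$ it takes to pin this
information down.

Kedlaya \cite[\S8]{Kedlaya} recovered $f_A$ from the first $\max(18,2g)$ counts, as
part of his quantum algorithm for zeta functions. He asked whether one can get
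closer to $g$, the number of unknown coefficients \cite[\S9]{Kedlaya}. Chidambaram
and Keller \cite{CK} reached $g$ when $q$ is large in terms of $g$. They write
$N(g)$ for the least number of initial counts that determine every isogeny class
for all large $q$, and they ask how it grows. Their bounds are $4\le N(g)\le g$ for
$g\ge4$. They also observe that a count of bits points to the order $\sqrt g$, but
caution against this heuristic \cite[\S7]{CK}.

We solve the problem for almost all isogeny classes. Let $\cI=\cI(g,q)$ be the set
of isogeny classes of dimension $g$ over $\F_q$. A class is \emph{determined} by a
collection of its point counts if no other class in $\cI$ shares them. Let
$\delta(g,q,N)$ be the proportion of classes determined by $c_1,\dots,c_N$, and put
\[
 M(N)=\sum_{n\le N}\phi(n),\qquad N_0(g)=\min\{N: 2M(N)>g\}.
\]
Mertens' formula $M(N)=3N^2/\pi^2+O(N\log N)$ gives
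\[
 N_0(g)=\pi\sqrt{g/6}+O(\log g).
\]

\begin{theorem}\label{thm:main}
There are absolute constants $g_0,q_0,C,c>0$ such that the following hold for all
$g\ge g_0$.
\begin{enumerate}
\item[(a)] If $q\ge q_0$ and $N\ge N_0(g)+1$, then $\delta(g,q,N)\ge1-q^{-cg}$. If
moreover $q\ge36g^2$, this already holds for $N=N_0(g)$.
\item[(b)] For every $q$, if $N\ge C\sqrt g$, then $\delta(g,q,N)\ge1-q^{-g}$.
\item[(c)] For every $q$, if $N\le N_0(g)-Cg^{1/4}$, then $\delta(g,q,N)\le q^{-g}$.
\item[(d)] If $2M(N)<g$, then $\delta(g,q,N)=O_g(q^{-1/2})$.
\end{enumerate}
\end{theorem}

Thus the threshold has order $\sqrt g$ over every finite field, and it is
asymptotic to $\pi\sqrt{g/6}$ uniformly in $q\ge q_0$. For fixed $g\ge g_0$ and
$q\to\infty$, the proportion tends to $1$ if $2M(N)>g$ and to $0$ if $2M(N)<g$.

In Kedlaya's setting one is free to choose the extension degrees. This lowers the
number of counts much further.

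\begin{theorem}\label{thm:log}
There are absolute constants $g_0,C$ with the following property. For every
$g\ge g_0$ and every $q$ there is a set $S\subseteq\{1,\dots,g\}$ with
\[
 \#S\le C\bigl(\log g+\sqrt{g/\log q}\,\bigr)
\]
such that the counts $c_n$, $n\in S$, determine all classes in $\cI$ apart from a
proportion of at most $q^{-(\log g)^2}$.
\end{theorem}

Our last theorem collects what we can prove without an exceptional set.

\begin{theorem}\label{thm:worst}
Let $g\ge2$.
\begin{enumerate}
\item[(a)] $N(g)\ge N_0(g)$.
\item[(b)] As $q\to\infty$, any values of $c_1,\dots,c_{N_0(g)}$ are shared by at
most $q^{o(1)}$ classes. The same holds for the single count $c_n$, for any fixed
$n>g/2$.
\item[(c)] $N(g)<g$ unless $g$ is a power of $2$, and $N(5)=N(6)=4$.
\end{enumerate}
\end{theorem}

Part (c) settles the question on dimensions $5$ and $6$ raised in \cite[\S7]{CK}.
We do not determine the growth of $N(g)$ itself, which remains between $N_0(g)$ and
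$g$. Nor do we give an efficient algorithm for the recovery.

The counts $c_n(A)$ are the cyclic resultants of $f_A$. The reconstruction of a
generic complex polynomial from such data was studied by Hillar \cite{Hillar} and
by Hillar and Levine \cite{HL}. Over $\C$ one needs at least as many resultants as
there are unknowns. In Theorem~\ref{thm:main}(a), by contrast, the first $N_0(g)$
counts cut out a variety of dimension at least $g-N_0(g)$, and we have to show that
it usually contains just one Weil polynomial. The closest earlier result with fewer
counts than unknowns concerns $g=3$. There the linear conditions given by
$f_A(1)$ and $f_A(-1)$ suffice for large $q$; see Sutherland \cite{Sutherland} and
\cite[\S7]{CK}. Data for small $g$ and $q$ are discussed in \cite[\S5.8]{DKRV}.

\subsection*{Outline of the argument}
The new information in $c_n(A)$ is the norm of $f_A(\zeta)$, where $\zeta$ has
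order $n$. This is one nonlinear condition, whereas $f_A(\zeta)$ itself would give
$\phi(n)$ linear ones. Slightly more than $g/2$ linear conditions of this kind
determine $A$ (Lemma~\ref{lem:blaschke}). So our task is to recover $f_A(\zeta)$
from its norm.

If $A$ and $B$ share their first $N$ counts, then $f_B(\zeta)/f_A(\zeta)$ has norm
one and all its conjugates are close to $1$ (Lemma~\ref{lem:seed}). We show in
Section~\ref{sec:norm} that denominators of such elements are rare. Together with
the counting results of Section~\ref{sec:counting}, this forces the quotient to be
$1$ for almost all $A$, provided that $\phi(n)$ is a small multiple of $N$. Each
equality gained in this way makes the remaining quotients closer to $1$, and a
second round then covers all $n\le N$ (Section~\ref{sec:proof}). The lower bounds
and Theorem~\ref{thm:worst} are proved in Section~\ref{sec:remarks}.

\section{Preliminaries on Weil polynomials}\label{sec:prelim}

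We assume $g\ge2$, put $r=\sqrt q$, and let $p$ be the characteristic of $\F_q$.
The letters $C$ and $c$ denote positive absolute constants that may change from
line to line. Implied constants are absolute unless a subscript says otherwise.

For $A\in\cI$ write
\[
 P_A(T)=\prod_{i=1}^{2g}(T-\alpha_i)=\sum_{k=0}^{2g}a_kT^{2g-k},\qquad
 t_k(A)=\sum_{i=1}^{2g}\alpha_i^k\in\Z.
\]
The eigenvalues are $re^{\pm i\theta_j}$ with $\theta_1,\dots,\theta_g\in[0,\pi]$,
and $a_{2g-k}=q^{g-k}a_k$. Hence $P_A(T)=T^gh_A(T+q/T)$ for the \emph{trace
polynomial}
\begin{equation}\label{eq:trace}
 h_A=D_g+a_1D_{g-1}+\dots+a_{g-1}D_1+a_g.
\end{equation}
Here $D_k\in\Z[T]$ is the monic polynomial with $D_k(T+q/T)=T^k+(q/T)^k$, so that
$D_k(2r\cos\theta)=2r^k\cos k\theta$. Conversely, suppose that an integral
polynomial of the form \eqref{eq:trace} has $g$ roots in $(-2r,2r)$ and that
$p\nmid a_g$. Then it is the trace polynomial of an ordinary abelian variety, by
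Honda--Tate theory \cite[Theorem~3.3]{Howe}.

Following \cite{CK}, we use the \emph{cyclotomic norms}
\[
 F_n(A)=\prod_{\ord\zeta=n}P_A(\zeta)=\prod_{k\mid n}c_k(A)^{\mu(n/k)}.
\]
Knowing $c_1,\dots,c_N$ is equivalent to knowing $F_1,\dots,F_N$. We have
$|\log(c_k/q^{gk})|\le 2gr^{-k}/(1-r^{-k})\le7gr^{-k}$, and therefore
\begin{equation}\label{eq:Fn}
 0<F_n(A)\le e^{17g}q^{g\phi(n)}.
\end{equation}

Let $H^2$ be the Hardy space of power series $G=\sum u_kz^k$ with
$\|G\|^2=\sum|u_k|^2<\infty$. By Cauchy--Schwarz,
\begin{equation}\label{eq:point}
 |G(w)|\le\|G\|/\sqrt{q-1}\le\|G\|\qquad\text{if }G(0)=0\text{ and }|w|=1/r.
\end{equation}

\begin{notation}
For $A,B\in\cI$ and $|z|<1$ put
\[
 G_A(z)=\log f_A(z/r)=-\sum_{k\ge1}\frac{t_k(A)}{k\,r^k}\,z^k,\qquad
 G_{A,B}=G_B-G_A,
\]
and let $\Delta(A,B)=\max_{|w|=1/r}|G_{A,B}(w)|$. We say that $A$ and $B$
\emph{agree at $n$} if $G_{A,B}(\zeta/r)=0$ for all $\zeta$ of order $n$.
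\end{notation}

Since $|t_k|\le2gr^k$, we have $\|G_{A,B}\|\le4g\pi/\sqrt6<6g$. The eigenvalues are
permuted by $\alpha\mapsto q/\alpha$, so
\begin{equation}\label{eq:value}
 P_A(\zeta)=q^g\exp G_A(\zeta/r)\qquad(|\zeta|=1).
\end{equation}
Thus agreement at $n$ implies $P_A(\zeta)=P_B(\zeta)$ for $\zeta$ of order $n$. The
converse holds if $\Delta(A,B)\le1$. For $n=1,2$, agreement at $n$ is equivalent to
$F_n(A)=F_n(B)$, because $G_{A,B}(\pm1/r)$ is real.

For a finite set $S$ of positive integers put $m(S)=\sum_{n\in S}\phi(n)$ and
\[
 \Psi_S(T)=\prod_{\ord\omega\in S}(T-\omega-q/\omega),\qquad
 b_S(z)=\prod_{\ord\omega\in S}\frac{z-\omega/r}{1-\bar\omega z/r}.
\]
The polynomial $\Psi_S\in\Z[T]$ is monic of degree $m(S)$ and has distinct roots.
The Blaschke product $b_S$ has real Taylor coefficients, and
$b_S(0)=\pm r^{-m(S)}$. It has modulus $1$ on the unit circle. So if $G\in H^2$
vanishes at its zeros, then $G/b_S\in H^2$ and $\|G/b_S\|=\|G\|$.

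\begin{lemma}[Consequences of agreement]\label{lem:blaschke}
Suppose that $A$ and $B$ agree at every $n\in S$, and let $m=m(S)$.
\begin{enumerate}
\item[(i)] $\Delta(A,B)\le6g\,q^{-m/12}$.
\item[(ii)] If $A\ne B$, then the first nonzero Taylor coefficient of $G_{A,B}/b_S$
has an index $k$ with $1\le k\le g-m$, and it lies in $r^{m-k}\Z$.
\item[(iii)] If $q^{m-g/2}\ge6g$, then $A=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $|z|=1/r$ each factor of $b_S$ has modulus at most $2r/(q+1)$. This is at
most $q^{-1/12}$, because $q^{5/12}+q^{-7/12}$ is increasing for $q\ge2$ and
$3^{12}\ge2^{19}$. Now apply \eqref{eq:point} to $G_{A,B}/b_S$.

(ii) Let $k$ be the least index with $a_k(A)\ne a_k(B)$. By \eqref{eq:trace}, the
polynomial $h_B-h_A$ has degree $g-k$. It is divisible by $\Psi_S$, so $k\le g-m$.
The series $G_{A,B}$ begins with $(a_k(B)-a_k(A))r^{-k}z^k$, and we divide this
coefficient by $b_S(0)$.

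(iii) If $A\ne B$, then (ii) gives $r^{2m-g}\le r^{m-k}\le\|G_{A,B}/b_S\|<6g$.
\end{proof}

\section{From point counts to approximate values}\label{sec:counts}

This section uses the M\"obius inversion of \cite[\S8]{Kedlaya} and \cite[\S3]{CK}.
Given $A$ and $B$, put
\[
 x_k=\frac{t_k(A)-t_k(B)}{k\,q^k},\qquad y_n=\frac1n\log\frac{c_n(B)}{c_n(A)}.
\]
Then $G_{A,B}(z/r)=\sum_kx_kz^k$ and $|x_k|\le4gr^{-k}/k$. Averaging over the
$n$-th roots of unity, using \eqref{eq:value}, and then inverting gives
\begin{equation}\label{eq:mobius}
 y_n=\sum_{j\ge1}x_{jn},\qquad x_k=\sum_{j\ge1}\mu(j)\,y_{jk}.
\end{equation}

\begin{lemma}[Initial estimate]\label{lem:seed}
If $c_n(A)=c_n(B)$ for $1\le n\le N$, then $\Delta(A,B)\le44g\,q^{-N/2}$.
\end{lemma}

\begin{proof}
We have $y_n=0$ for $n\le N$, and $|y_n|\le14gr^{-n}/n$ for all $n$. So for
$k\le N$,
\[
 |x_k|\le\sum_{n>N}|y_n|\le34g\,r^{-N}/N.
\]
Also $\sum_{k>N}|x_k|\le10gr^{-N}$. Finally, $\Delta(A,B)\le\sum_k|x_k|$.
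\end{proof}

\section{Counting isogeny classes}\label{sec:counting}

We need to know that no value of $P_A(\zeta)$ is taken too often, with a loss of at
most $e^{Cg}$ uniformly in $q$. The lower bound for $\#\cI$ below perturbs
$T^{2g}+q^g$, as DiPippo and Howe do \cite{DH}. The upper bound counts by power
sums, as Lipnowski and Tsimerman do \cite[\S2]{LT}.

\begin{lemma}[Number of classes]\label{lem:total}
$\#\cI\ge2^{-g-1}g^{-g/2}q^{g(g+1)/4}$.
\end{lemma}

\begin{proof}
For $u\in\R^g$ put $\rho_u(\theta)=\sum_{k<g}2u_k\cos((g-k)\theta)+u_g$. If
$u_k=a_kr^{-k}$, the polynomial $h$ given by \eqref{eq:trace} satisfies
\[
 r^{-g}h(2r\cos\theta)=2\cos g\theta+\rho_u(\theta).
\]
The linear map $u\mapsto(\rho_u(j\pi/g))_{0\le j\le g}$ is injective. Its Euclidean
operator norm is at most $2\sqrt g$, since
$\sum_{j=0}^{2g-1}\rho_u(j\pi/g)^2\le4g\sum u_k^2$ by orthogonality. Let $V$ be the
preimage of $[-1,1]^{g+1}$. By Vaaler's theorem \cite{Vaaler}, every central
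hyperplane section of this cube has volume at least $2^g$. Hence
$\vol V\ge g^{-g/2}$.

The lattice $\prod_kr^{-k}\Z$ has covolume $q^{-g(g+1)/4}$. So some translate of
$\frac12V$ contains at least $2^{-g}g^{-g/2}q^{g(g+1)/4}$ lattice points.
Subtracting one of them from all of them gives as many lattice points in $V$.

For each such point, replace $a_g$ by $a_g+1$ if $p\mid a_g$. This operation is at
most two-to-one, and afterwards $|\rho_u(j\pi/g)|<2$ for all $j$. Then $h$
alternates in sign at the $g+1$ points $2r\cos(j\pi/g)$. It therefore has $g$ roots
in $(-2r,2r)$ and defines a class in $\cI$.
\end{proof}

\begin{lemma}[Cells]\label{lem:cells}
The set $\cI$ can be partitioned into at most $e^{Cg}$ \emph{cells} such that
$\|G_{A,B}\|\le1$ whenever $A$ and $B$ lie in the same cell.
\end{lemma}

\begin{proof}
Let $\nu_A(\theta)=\#\{j:\theta_j\le\theta\}$. Then
\[
 \int_0^\pi\nu_A(\theta)\sin k\theta\,d\theta
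 =\frac1k\sum_{j=1}^g\bigl(\cos k\theta_j-(-1)^k\bigr).
\]
So the $k$-th coefficient of $G_{A,B}$ is
$2\int_0^\pi(\nu_A-\nu_B)\sin k\theta\,d\theta$, and Parseval's identity gives
\[
 \|G_{A,B}\|^2=2\pi\int_0^\pi(\nu_A-\nu_B)^2\,d\theta.
\]
For $0<s<1$, the monotone functions $[0,\pi]\to[0,1]$ can be covered by $e^{C/s}$
sets of $L^2$-diameter at most $s$ \cite[Theorem~2.7.5]{vdVW}. Apply this to the
functions $\nu_A/g$ with $s=1/(3g)$.
\end{proof}

We fix such a partition. By \eqref{eq:point}, $\Delta(A,B)\le1$ within each cell.

\begin{lemma}[Fibres]\label{lem:fibre}
Let $\zeta$ have order $n$, and suppose that $d=\phi(n)\le g/2$. If $\cF$ is a
subset of a cell on which $P_A(\zeta)$ is constant, then
\[
 \#\cF\le e^{Cg}g^d\,q^{d^2-gd}\,\#\cI.
\]
\end{lemma}

\begin{proof}
Any two members of $\cF$ agree at $n$. Fix $A_0\in\cF$. For $A\in\cF$ let
$u(A)\in\R^{g-d}$ be the vector of coefficients of $z,\dots,z^{g-d}$ in
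$G_{A_0,A}/b_{\{n\}}$. Then $\sum_ku_k(A)^2\le1$. By Lemma~\ref{lem:blaschke}(ii)
the vectors $u(A)$ are distinct. Moreover, once $u_1,\dots,u_{k-1}$ are given,
$u_k$ is confined to one coset of $r^{d-k}\Z$.

The sum of $e^{-gx^2}$ over a coset of $s\Z$ is at most $1+s^{-1}\sqrt{\pi/g}$.
Summing over $u_{g-d},\dots,u_1$ in this order, we obtain
\[
 e^{-g}\,\#\cF\le\sum_{A\in\cF}\exp\Bigl(-g\sum_ku_k(A)^2\Bigr)
 \le\prod_{k=1}^{g-d}\bigl(1+r^{k-d}\sqrt{\pi/g}\bigr).
\]
The factors with $k\le d$ are at most $3$. The factor with $k=d+j$, where
$1\le j\le g-2d$, is at most $r^j\sqrt{\pi/g}\,\exp(\sqrt g\,r^{-j})$. Hence
\[
 \#\cF\le e^{Cg}g^{d-g/2}q^{(g-2d)(g-2d+1)/4}.
\]
The exponent of $q$ equals $g(g+1)/4-gd+d^2-d/2$, and Lemma~\ref{lem:total}
finishes the proof.
\end{proof}

\section{Elements of norm one near \texorpdfstring{$1$}{1}}\label{sec:norm}

In this section $\zeta$ has order $n$, and $K=\Q(\zeta)$, $\cO=\Z[\zeta]$,
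$d=\phi(n)$. On $K_\R=K\otimes\R$ we use the norms $|x|_\infty=\max_\tau|\tau x|$
and $|x|_2=(\sum_\tau|\tau x|^2)^{1/2}$, where $\tau$ runs over the $d$ embeddings
into $\C$. The denominator of $\xi\in K$ is the ideal
$\frd(\xi)=\{x\in\cO:x\xi\in\cO\}$. If $\xi\neq1$, then $(\xi-1)\frd(\xi)$ is a
nonzero integral ideal. This gives Liouville's inequality
\begin{equation}\label{eq:liouville}
 |\xi-1|_\infty^d\,\Nm\frd(\xi)\ge1\qquad(\xi\ne1).
\end{equation}
In particular, $1$ is the only unit $\xi$ with $|\xi-1|_\infty<1$.

\begin{lemma}[Points in a box]\label{lem:box}
Let $\frb\subseteq\cO$ be a nonzero ideal and let $X_\tau=X_{\bar\tau}>0$. At most
$3^d\prod_\tau X_\tau/\Nm\frb$ nonzero $x\in\frb$ satisfy $|\tau x|\le X_\tau$ for
all $\tau$.
\end{lemma}

\begin{proof}
Put $s=(\Nm\frb/\prod X_\tau)^{1/d}$. If there is such an $x$, then $s\le1$. The
open boxes with radii $sX_\tau/2$ around the points $x$ are disjoint, because
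nonzero elements of $\frb$ have norm of modulus at least $\Nm\frb$. They lie in the
box with radii $3X_\tau/2$ around $0$. Compare volumes.
\end{proof}

\begin{lemma}[Euler product]\label{lem:euler}
For $n\ge3$ and $Y\ge16$,
\[
 \Pi\coloneqq\prod_{\Nm\frp\le Y}\Bigl(1-\frac1{\Nm\frp}\Bigr)^{-d}
 \le e^{Cd^2}(\log Y)^{4d}.
\]
\end{lemma}

\begin{proof}
As $-\log(1-s)\le2s$ for $0\le s\le\frac12$, it suffices to show that
$\sum_{\Nm\frp\le Y}1/\Nm\frp\le2\log\log Y+O(d)$. Let $\ell$ denote the rational
prime below $\frp$.

The primes of residue degree at least $2$ contribute at most
$d\sum_\ell\ell^{-2}\le d$. Next suppose that the degree is $1$ and that
$n=\ell^an'$ with $a\ge1$ and $\ell\nmid n'$. Then $\ell\equiv1\pmod{n'}$, and
there are $\phi(n')<\ell$ primes above $\ell$. So each such $\ell$ contributes at
most $1$, and together they contribute $O(\log n)=O(d)$.

The remaining primes contribute $d\sum1/\ell$, summed over $\ell\le Y$ with
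$\ell\equiv1\pmod n$. By the Brun--Titchmarsh inequality \cite[Theorem~2]{MV}, for
$t>n$ there are at most $2t/(d\log(t/n))$ primes $\ell\le t$ in this progression.
At most two of them are below $3n$. Partial summation from $3n$ to $Y$ now bounds
the contribution by $2\log\log Y+O(1)$.
\end{proof}

The next estimate is the main arithmetic input. It matters that the exponent of
$\eta$ is proportional to $d$, since it has to overcome the factor $q^{d^2}$ in
Lemma~\ref{lem:fibre}. The division into two cases is a familiar device for divisor
sums and goes back to Erd\H{o}s \cite{Erdos}.

\begin{proposition}\label{prop:normone}
Let $n\ge3$, $Y\ge16$ and $0<\eta\le1/100$. Let $\Xi$ be the set of $\xi\in K$ with
\[
 \xi\ne1,\qquad\Nm\xi=1,\qquad|\xi-1|_\infty\le\eta,\qquad\Nm\frd(\xi)\le Y.
\]
Then
\[
 \sum_{\xi\in\Xi}\frac1{\Nm\frd(\xi)}\le e^{Cd^2}(\log Y)^{5d}\,\eta^{d/8}.
\]
\end{proposition}

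\begin{proof}
By a \emph{list} we mean a finite multiset $R$ of pairs $(\frp,\sigma)$, where
$\frp$ is a prime of norm at most $Y$ and $1\ne\sigma\in\Gal(K/\Q)$. Put
\[
 \Nm R=\prod_{(\frp,\sigma)\in R}\Nm\frp,\qquad
 \frr(R)=\prod_{(\frp,\sigma)\in R}\sigma(\frp)\,\frp^{-1}.
\]
Then $\sum_R1/\Nm R\le\Pi$.

Let $\xi\in\Xi$. Its numerator and denominator are coprime ideals of equal norm.
Above each rational prime they therefore have equally many prime factors, and these
factors are Galois conjugate. So we can choose a list $R_\xi$ with
$\frr(R_\xi)=(\xi)$ and $\Nm R_\xi=\Nm\frd(\xi)$. Put $Z=(4\eta)^{-d/4}>1$. By
\eqref{eq:liouville}, $\Nm R_\xi\ge\eta^{-d}>Z$.

\emph{Case 1: all primes in $R_\xi$ have norm at most $Z$.} Split $R_\xi$ into
lists $R_1$ and $R_2$ with $Z<\Nm R_1\le Z^2$. Suppose that $\xi$ and $\xi'$ give
the same $R_2$. Then the denominator of $\xi/\xi'$ has norm at most
$Z^4=(4\eta)^{-d}$, while $|\xi/\xi'-1|_\infty\le3\eta$. So $\xi=\xi'$ by
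\eqref{eq:liouville}. This case therefore contributes at most
$\Pi/Z=\Pi(4\eta)^{d/4}$.

\emph{Case 2: $R_\xi$ consists of a pair $(\frp,\sigma)$ with $\Nm\frp>Z$ and a
list $R_2$.} We have $U<\Nm\frp\le2U$ for one of $O(\log Y)$ numbers $U=2^jZ$ with
$j\ge0$. Fix $R_2$, $\sigma$ and $U$. We claim that
\begin{equation}\label{eq:claim}
 \text{at most }n^{Cd}\,U\eta^{d/8}\text{ elements $\xi$ have these data.}
\end{equation}
Each such $\xi$ has $\Nm\frd(\xi)>U\Nm R_2$. Granting the claim, this case
contributes at most $Cd\log Y\cdot\Pi\,n^{Cd}\eta^{d/8}$. The proposition then
follows from Lemma~\ref{lem:euler} and $\log n=O(d)$.

\emph{Replacing $\frp$ by an element.} The discriminant of $K$ has modulus at most
$n^d$. By Minkowski's theorem, $\frp$ contains some $\gamma_0\ne0$ with
$|\gamma_0|_\infty\le\sqrt n\,(2U)^{1/d}$. The elements $\gamma_0\zeta^j$,
$0\le j<d$, form a basis of $K_\R$. So every point of $K_\R$ is within
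$d|\gamma_0|_\infty$ of $\frp$. Put $W=100d\sqrt n\,(2U)^{1/d}$, and choose
$\gamma\in\frp$ with $|\gamma-W|_\infty\le W/100$.

Write $(\gamma)=\frp\frc$. Then $\Nm\frc\le(2W)^d/U\le n^{Cd}$. The number of
ideals of norm at most $y$ is at most $y^2\sum_{\frb}(\Nm\frb)^{-2}\le2^dy^2$. So
there are at most $n^{Cd}$ choices for $\frc$, and we fix one.

The element $\lambda=\xi\gamma/\sigma(\gamma)$ generates
$\frr(R_2)\,\frc\,\sigma(\frc)^{-1}$, and $|\lambda-1|_\infty\le1/10$. The quotient
of two elements with these properties is a unit at distance less than $1$ from $1$,
so it equals $1$. Thus $\lambda$ is now fixed, and $\xi=\lambda\sigma(\gamma)/\gamma$
is determined by $\gamma$. Note that
$|\lambda\sigma(\gamma)-\gamma|_\infty\le2\eta W$.

\emph{Counting the elements $\gamma$.} Put $\rho=\eta+1/W<1$. The open
$|\cdot|_\infty$-balls of radius $\frac12$ around distinct elements of $\cO$ are
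disjoint. Those around our elements $\gamma$ lie in
\[
 \Omega=\{z\in K_\R:|z|_\infty\le2W,\ |\lambda\sigma(z)-z|_\infty\le2\rho W\}.
\]
In the Euclidean structure $|\cdot|_2$ each ball contains an open cube of side
$d^{-1/2}$, so its volume is at least $d^{-d/2}$.

Let $k\ge2$ be the order of $\sigma$. The space $K_\R$ is the regular
representation of $\Gal(K/\Q)$. Hence $\sigma$ is an orthogonal map that has each
$k$-th root of unity $\omega$ as an eigenvalue with multiplicity $d/k$. Exactly
$2\lceil k/6\rceil-1\le k/2$ of these roots satisfy $|\omega-1|<1$. The other
eigenvalues give a real subspace $E$ of dimension at least $d/2$ on which
\[
 |\lambda\sigma(z)-z|_2\ge|\sigma(z)-z|_2-\tfrac1{10}|z|_2\ge\tfrac9{10}|z|_2.
\]
So every translate of $E$ meets $\Omega$ in a set of diameter at most
$5\sqrt d\,\rho W$. The projection of $\Omega$ to $E^\perp$ has diameter at most
$4\sqrt d\,W$. Therefore $\vol\Omega\le(5\sqrt d\,W)^d\rho^{d/2}$, and the number
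of $\gamma$ is at most
\[
 (5dW)^d\rho^{d/2}\le n^{Cd}\,U\rho^{d/2}.
\]
Finally, $1/W\le Z^{-1/d}=(4\eta)^{1/4}$, so $\rho\le3\eta^{1/4}$. This proves
\eqref{eq:claim}.
\end{proof}

We can now pass from equal norms to equal values. For $n\ge3$ and $L>0$, let
$\cE(n,L)$ be the set of $A\in\cI$ for which some $B\in\cI$ satisfies
\[
 F_n(A)=F_n(B),\qquad\Delta(A,B)\le44g\,q^{-L/12},
\]
but does not agree with $A$ at $n$.

\begin{proposition}\label{prop:step}
There are absolute constants $C_0\ge1$ and $0<\eps\le\frac12$ such that, if
$n\ge3$, $L\ge C_0\log g$ and $\phi(n)\le\min(\eps L,g/2)$, then
\[
 \#\cE(n,L)\le e^{Cg}q^{-L\phi(n)/200}\,\#\cI.
\]
\end{proposition}

\begin{proof}
Put $Y=e^{17g}q^{gd}$ and $\eta=88g\,q^{-L/12}$. If $C_0$ is large, then
$\eta\le1/100$. Let $A\in\cE(n,L)$, let $B$ be as in the definition, and put
$\xi=P_B(\zeta)/P_A(\zeta)$. Then $\Nm\xi=1$. By \eqref{eq:value} we have
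$\xi\ne1$ and $|\xi-1|_\infty\le\eta$. Moreover $0\ne P_A(\zeta)\in\frd(\xi)$, so
$\Nm\frd(\xi)\le Y$ by \eqref{eq:Fn}. Thus $\xi\in\Xi$.

Fix a cell and a class $A_0$ in it. Every $A$ in the cell satisfies
$|\tau P_A(\zeta)|\le e\,|\tau P_{A_0}(\zeta)|$ for all $\tau$, and the product of
these bounds is at most $e^dY$. By Lemma~\ref{lem:box}, $P_A(\zeta)$ takes at most
\[
 (3e)^d\,Y\sum_{\xi\in\Xi}\frac1{\Nm\frd(\xi)}
\]
values on the part of $\cE(n,L)$ in this cell. We multiply by the bound of
Lemma~\ref{lem:fibre} and by the number of cells. Since $\log Y\le Cg^2\log q$,
Proposition~\ref{prop:normone} yields
\[
 \frac{\#\cE(n,L)}{\#\cI}
 \le e^{Cg}g^dq^{d^2}e^{Cd^2}(\log Y)^{5d}\eta^{d/8}
 \le e^{Cg}\bigl(g^Cq^{Cd}q^{-L/96}\bigr)^d.
\]
The constant $C$ here does not depend on $C_0$ or $\eps$. For $C_0$ large and
$\eps$ small, the expression in parentheses is at most $q^{-L/200}$.
\end{proof}

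\section{Proof of the upper bounds}\label{sec:proof}

\begin{proposition}\label{prop:agree}
There is an absolute constant $C_1$ with the following property. If
$C_1\log g\le N\le g/2$, then there is a set $\cE\subseteq\cI$ with
\[
 \#\cE\le e^{Cg}q^{-cN^2}\,\#\cI
\]
such that, if $A\notin\cE$ and $B\in\cI$ have the same first $N$ point counts, then
they agree at every $n\le N$.
\end{proposition}

\begin{proof}
Taking $C_1\ge C_0$ large, we may assume that $N$ exceeds any given absolute
constant. Put
\[
 S=\{n\le\eps N:\phi(n)\ge\eps N/10\},\qquad L=(\eps N)^2/6.
\]
Then all elements of $S$ are at least $3$, and $\eps L\ge N$. Mertens' formula
gives $m(S)\ge M(\eps N)-(\eps N)^2/10\ge L$. Define
\[
 \cE=\bigcup_{n\in S}\cE(n,N)\ \cup\bigcup_{3\le n\le N}\cE(n,L).
\]
This is a union of at most $g$ sets. By Proposition~\ref{prop:step}, each of them
has at most $e^{Cg}q^{-cN^2}\#\cI$ elements.

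Let $A\notin\cE$ and $B$ have the same first $N$ counts. Then $F_n(A)=F_n(B)$ for
$n\le N$, so $A$ and $B$ agree at $1$ and $2$. By Lemma~\ref{lem:seed},
$\Delta(A,B)\le44gq^{-N/12}$. As $A\notin\cE(n,N)$, they agree at every $n\in S$.
Lemma~\ref{lem:blaschke}(i) now improves the estimate to
$\Delta(A,B)\le6gq^{-L/12}$. As $A\notin\cE(n,L)$, they agree at every $n$ with
$3\le n\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
By Proposition~\ref{prop:agree} and Lemma~\ref{lem:blaschke}(iii),
\begin{equation}\label{eq:final}
 \delta(g,q,N)\ge1-e^{Cg}q^{-cN^2}
\end{equation}
whenever $C_1\log g\le N\le g/2$ and $q^{M(N)-g/2}\ge6g$. Since $\delta$ is
nondecreasing in $N$, we need only treat the smallest $N$ in each assertion. This
$N$ has order $\sqrt g$, so the first condition holds for large $g$.

If $N=N_0(g)$, then $M(N)-g/2\ge\frac12$, and the second condition holds for
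$q\ge36g^2$. If $N>N_0(g)$, then $M(N)-g/2\ge\phi(N)\ge\sqrt{N/2}$, and it holds
for all $q$ once $g$ is large.

In (a) we have $N^2\ge M(N)>g/2$. So the error term in \eqref{eq:final} is at most
$q^{-cg/4}$ once $q$ exceeds an absolute constant. In (b) we take
$N=\lceil C'\sqrt g\,\rceil$. For a large absolute $C'$ we have $N>N_0(g)$, and the
error term is at most $q^{-g}$ for all $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $N=\lceil C'(\log g+\sqrt{g/\log q})\rceil$, where $C'\ge C_1$ is a large
absolute constant. For large $g$ we have $N\le g/2$. Start with
$S_0=\{1,\dots,N\}$. As long as $m_j=m(S_j)$ is at most $g$, form $S_{j+1}$ by
adjoining a prime $\ell_j\notin S_j$ with
\[
 \eps m_j/2\le\ell_j\le\eps m_j.
\]
Each step multiplies $m_j$ by at least $1+\eps/4$, so $j=O(\log m_j)$. Since
$m_j\ge N^2/4$ is large, the displayed interval lies above $N$ and contains more
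than $j$ primes. So $\ell_j$ exists. After $O(\log g)$ steps we reach a set
$S\subseteq\{1,\dots,g\}$ with $m(S)>g$.

Discard the set $\cE$ of Proposition~\ref{prop:agree} and all the sets
$\cE(\ell_j,m_j)$. By Proposition~\ref{prop:step}, the proportion discarded is at
most $e^{Cg}q^{-cN^2}$. For large $C'$ this is at most $q^{-(\log g)^2}$.

Suppose that $A$ is not discarded and that $c_n(A)=c_n(B)$ for all $n\in S$. Then
$A$ and $B$ agree on $S_0$. If they agree on $S_j$, then
$\Delta(A,B)\le6gq^{-m_j/12}$ by Lemma~\ref{lem:blaschke}(i). They also share
$F_{\ell_j}=c_{\ell_j}/c_1$, so they agree at $\ell_j$. By induction they agree on
$S$, and $A=B$ by Lemma~\ref{lem:blaschke}(ii).
\end{proof}

\section{Optimality and the worst case}\label{sec:remarks}

Write $\Psi_N=\Psi_{\{1,\dots,N\}}$, with $\Psi_0=1$. The first $N$ counts of $A$
depend only on $h_A$ modulo $\Psi_N$. Equivalently, they depend only on the values
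$P_A(\zeta_n)$ for $n\le N$, where $\zeta_n=e^{2\pi i/n}$. So if $R_N$ is the
number of residues of the $h_A$ modulo $\Psi_N$, then
\[
 \delta(g,q,N)\le R_N/\#\cI.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $M=M(N)$, so that $2M\le g-1$. The coefficient of $T^j$ is $O_g(r^{g-j})$ in
$h_A$, and it is $O_g(q^{M-j})=O_g(r^{g-j-1})$ in $\Psi_N$. So the polynomials
$h_A+k\Psi_N$, with $A\in\cI$ and integers $0\le k\le r$, lie in a set of
$O_g(q^{g(g+1)/4})$ integral polynomials. At least $rR_N$ of them are distinct. Now
apply Lemma~\ref{lem:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We may take $N=\lfloor N_0(g)-C'g^{1/4}\rfloor$, where $C'$ is a large absolute
constant. For large $g$, the number $M=M(N)$ satisfies $M\ge g/4$ and
$g/2-M\ge\frac12C'g^{3/4}$. We bound $R_N$ by choosing first $t_1,\dots,t_M$ and
then $P_A(\zeta_1),\dots,P_A(\zeta_N)$ in turn. As $|t_k|\le2gr^k$, the first step
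allows at most $(5g)^Mq^{M(M+1)/4}$ choices.

Let $n\le N$, $d=\phi(n)$ and $m=M(n-1)$. Suppose that $A$ and $B$ share all the
data chosen before $P_A(\zeta_n)$. Then $z^{M+1}$ divides $G_{A,B}$, so
$\Delta(A,B)\le6gr^{-M}\le1$. Hence $A$ and $B$ agree at $1,\dots,n-1$. Put
$b=b_{\{1,\dots,n-1\}}$, and apply \eqref{eq:point} to $G_{A,B}/(z^Mb)$. With
\eqref{eq:value} this gives, for every $\zeta$ of order $n$,
\[
 |P_B(\zeta)-P_A(\zeta)|\le12g\,r^{-M}\,|b(\zeta/r)|\,|P_A(\zeta)|.
\]
Since $\Psi_{n-1}$ divides $h_B-h_A$, the number
\[
 \beta=\frac{P_B(\zeta)-P_A(\zeta)}{\Psi_{n-1}(\zeta+q/\zeta)}
\]
lies in $\Z[\zeta]$. We have
$|\zeta+q/\zeta-\omega-q/\omega|=q\,|\zeta-\omega|\,|1-\omega\zeta/q|$ for
$|\omega|=1$, and therefore
\[
 \frac{|b(\zeta/r)|}{|\Psi_{n-1}(\zeta+q/\zeta)|}
 =r^{-3m}\prod_{\ord\omega<n}|1-\omega\zeta/q|^{-2}\le16^Nr^{-3m}.
\]
For the last step, note that for $|u|\le\frac12$ the product
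$\prod_{\ord\omega=k}(1-\omega u)=\prod_{j\mid k}(1-u^j)^{\mu(k/j)}$ has modulus at
least $\prod_{j\ge1}(1-2^{-j})>\frac14$.

Now fix $A$ and let $B$ vary. By Lemma~\ref{lem:box} and \eqref{eq:Fn}, the number
of possible $\beta$, and hence of possible $P_B(\zeta_n)$, is at most
\[
 1+(36g\cdot16^N)^dF_n(A)\,r^{-(M+3m)d}\le e^{Cg}q^{d(g-M/2-3m/2)}.
\]
Here we used $d\le N=O(\sqrt g)$ and $g-M/2-3m/2\ge0$. We multiply these bounds
over $n\le N$ and use
\[
 2\sum_{n\le N}\phi(n)M(n-1)=M^2-\sum_{n\le N}\phi(n)^2\ge M^2-NM.
\]
The result is
\[
 \log_qR_N\le\tfrac14M^2+gM-\tfrac12M^2-\tfrac34M^2+O(g^{3/2})
 =gM-M^2+O(g^{3/2}).
\]
By Lemma~\ref{lem:total}, $\delta(g,q,N)\le q^{-(g/2-M)^2+O(g^{3/2})}$. The implied
constant does not depend on $C'$, so this is at most $q^{-g}$ for large $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
\emph{Part (a).} Let $N=N_0(g)-1$, so that $2M(N)\le g$, and let $q$ be a large
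prime. Choose $a\in\{1,2\}$ with $q\nmid a+\Psi_N(0)$, and consider
\[
 D_g+a\qquad\text{and}\qquad D_g+a+\Psi_N.
\]
On $[-2r,2r]$ we have $a+|\Psi_N|\le2+(r+1)^g<2r^g$. So both polynomials alternate
in sign at the points $2r\cos(j\pi/g)$, and both have $g$ roots in $(-2r,2r)$. In
\eqref{eq:trace}, $a_g$ is congruent to the constant term modulo $q$, so
$q\nmid a_g$ in both cases. We obtain two distinct classes with the same first $N$
counts.

\emph{Part (b).} Let $S$ be $\{1,\dots,N_0(g)\}$ in the first case, and the set of
divisors of $n$ in the second. In both cases $2m(S)>g$. For $k\in S$, the element
$P_A(\zeta_k)$ divides one of the prescribed counts in $\Z[\zeta_k]$. By the
divisor bound, there are at most $q^{o(1)}$ possibilities for the ideals
$(P_A(\zeta_k))$, $k\in S$.

Suppose that $A$ and $B$ give the same ideals. Then each
$P_B(\zeta_k)/P_A(\zeta_k)$ is a unit. By \eqref{eq:point},
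$\Delta(A,B)\le6g/\sqrt{q-1}$. So for large $q$ these units equal $1$, by
\eqref{eq:liouville}. Hence $A$ and $B$ agree on $S$, and $A=B$ by
Lemma~\ref{lem:blaschke}(iii).

\emph{Part (c).} Here implied constants may depend on $g$, and $q$ is large.
Suppose that $A$ and $B$ share their first $N<g$ counts. In the notation of
Section~\ref{sec:counts}, put $\kappa=\max_{k\le g}r^k|x_k|=O(1)$. Then $A=B$ if
and only if $\kappa=0$.

By the functional equation, all coefficients of $f_A(z/r)$ are fixed polynomials in
the first $g$ coefficients of $G_A$, which are $O(1)$. So $f_A(z/r)-f_B(z/r)$ has
coefficients $O(\kappa)$. Both $f_A(z/r)$ and $f_B(z/r)$ have modulus at least
$4^{-g}$ on $|z|\le\frac12$, so $G_{A,B}'=O(\kappa)$ there. Cauchy's estimate shows
that $x_k$, and hence $y_k$, is $O(\kappa(2/r)^k)$ for all $k$. Now
\eqref{eq:mobius} gives
\begin{equation}\label{eq:trunc}
 x_k=\sum_{j:\,N<jk\le g}\mu(j)\,y_{jk}+O(\kappa r^{-g-1})\qquad(1\le k\le g).
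\end{equation}

We draw two conclusions. First, $x_k=O(r^{-N-1})$ and $kq^kx_k\in\Z$, so $x_k=0$
whenever $2k\le N$. Second, it suffices to show that $y_n=O(\kappa r^{-g-1})$ for
$N<n\le g$. Indeed, \eqref{eq:trunc} then gives $\kappa=O(\kappa/r)$, so
$\kappa=0$.

Suppose that $g$ has an odd prime factor $\ell$. Take $N=g-1$ and $k=g/\ell$. Then
$2k\le N$, and \eqref{eq:trunc} reads $0=-y_g+O(\kappa r^{-g-1})$. Hence
$N(g)\le g-1$, and in particular $N(5)\le4$.

For $g=6$ take $N=4$. The cases $k=2$ and $k=1$ of \eqref{eq:trunc} read
\[
 0=-y_6+O(\kappa r^{-7}),\qquad0=-y_5+y_6+O(\kappa r^{-7}).
\]
Hence $N(6)\le4$. The matching bound $N(g)\ge4$ for $g\ge4$ is proved in
\cite[\S7]{CK}.
\end{proof}

\begin{remark}[Comparison with the count of bits]
For large $q$, a class takes about $g^2/4$ digits in base $q$ to specify, and
$F_1,\dots,F_N$ have about $gM(N)$ digits in total. This comparison would put the
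threshold at $M(N)\approx g/4$. It predicts the right order of magnitude, but the
true threshold for $N$ is larger by a factor of $\sqrt2$.
\end{remark}

Exceptional classes do occur in small dimension: $N_0(4)=3$, whereas $N(4)=4$ by
\cite{CK}. Our counting argument cannot show that the exceptional set is empty, so
the following remains open.

\begin{question}
Is $N(g)=O(\sqrt g)$?
\end{question}

\end{document}
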